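# A short proof of Harris's parallel lopsided local lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harris proved that the lopsided Lovász Local Lemma has a parallel algorithm running in time $O(\varepsilon^{-1}\log^4(n+W\varepsilon))$ for every amenable resampling space that satisfies Shearer's criterion with slack $\varepsilon$. We give a short, self-contained proof for the same algorithm, with the same hypotheses and bounds. A drift inequality for one explicit function of the current state replaces the witness-tree analysis. A Pascal-triangle inequality replaces the degree-reduction analysis of the random greedy algorithm.

## 1. The theorem

**Setting.** We use the framework of Harris [6], which builds on [8, 11]. Let $\Omega$ be a probability distribution on a discrete set $U$ of states. Let $\mathcal B$ be a finite family of bad events $B\subseteq U$, with a symmetric relation $\sim$. Put
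$$p(B)=\Omega(B),\qquad V(u)=\{B\in\mathcal B: u\in B\}.$$
Two events are *unrelated* if they are distinct and not joined by $\sim$. A set of pairwise unrelated events is *stable*. For $J\subseteq\mathcal B$, let $N(J)$ consist of $J$ and all events joined to a member of $J$.

A monoid $R$ acts on $U$, and each event $B$ has a distribution $\Gamma_B$ on $R$. *Resampling* $B$ at $u\in B$ replaces $u$ by $ru$, with $r$ drawn from $\Gamma_B$. Its transition matrix is
$$A_B(u,v)=\mathbf 1[u\in B]\cdot\Pr(ru=v).$$

The space is *amenable* if the following hold for every $B$, every $C$ unrelated to $B$, and every $r$ in the support of $\Gamma_B$.

- **(C1) Regeneration.** Resampling $B$ at a state drawn from $\Omega|B$ gives a state with law $\Omega$.
- **(C2) Locality.** If $u\in B\setminus C$, then $ru\notin C$.
- **(C3) Commutativity.** For $u\in B\cap C$ and $u'\in U$ there is an injection $v\mapsto v'$, defined on the states $v$ with $A_B(u,v)A_C(v,u')>0$, such that $A_B(u,v)A_C(v,u')=A_C(u,v')A_B(v',u')$.
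- **(C4) Obliviousness.** Whether $ru\in C$ is the same for all $u\in B\cap C$.
- **(D) Efficiency.** On an EREW PRAM with $\operatorname{poly}(n)$ processors, one can sample from $\Omega$ in time $O(\log^4n)$ and multiply in $R$ in time $O(\log^2n)$. In time $O(\log^3n)$ one can sample from $\Gamma_B$, compute $ru$, and check events.

Here $n$ is the input size, and we may assume $n\ge8$. As in [6, Proposition 4.3], checking events is used to list $V(u)$ and to test $u\in B$ and $B\sim B'$. For listing $b$ true events we may even allow time $O(\log^3(n+b))$ and $\operatorname{poly}(n,b)$ processors.

**The parameter $W$.** Fix a slack $0<\varepsilon\le1$ (a larger slack can be reduced to $1$), and put $\lambda=1+\varepsilon$. Let $\mathcal S$ be the set of sequences $S=(S_1,\dots,S_\ell)$, $\ell\ge1$, of nonempty stable sets such that
$$S_i\subseteq N(S_{i+1})\ \text{ for } i<\ell,\qquad |S_\ell|=1 .$$
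We call the $S_i$ *layers*. Define
$$|S|=\sum_i|S_i|,\qquad w(S)=\prod_i\prod_{B\in S_i}p(B),\qquad W=\sum_{S\in\mathcal S}\lambda^{|S|}w(S).$$
This is the parameter $W$ of [6]. It is finite under Shearer's criterion with $\varepsilon$-slack [10, 14]. The appendix recalls the short proof of this fact.

**The algorithm.** Take a digraph with an order on its vertices. Its *greedy set* is found by scanning the vertices in order and selecting each one that receives no arc from a previously selected vertex.

Harris's algorithm draws $u$ from $\Omega$ and repeats the following *round* while $V(u)\ne\emptyset$.

1. For each $B\in V(u)$, independently draw $r_B$ from $\Gamma_B$.
2. Form the digraph on $V(u)$ with an arc $B\to C$, for $B\neq C$, whenever $B\sim C$ or $r_Bu\notin C$.
3. Order $V(u)$ uniformly at random, and let $B_1,\dots,B_s$ be the greedy set, listed in this order.
4. Replace $u$ by $r_{B_s}\cdots r_{B_1}u$.

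**Theorem** (Harris [6, Theorem 4.1]). *Suppose that the space is amenable and $W<\infty$. For every constant $c>0$, with probability at least $1-n^{-c}$, the algorithm finds a state avoiding all bad events in time*
$$O\!\left(\frac{\log^4(n+W\varepsilon)}{\varepsilon}\right)$$
*using $\operatorname{poly}(n,W)$ processors.*

## 2. Previous proofs and what is new

A proof must bound the number of rounds and the parallel cost of finding a greedy set.

**The number of rounds.** Kolmogorov [11] first bounded this for commutative oracles, by rearranging walks. Harris [6] uses Iliopoulos's witness-tree lemma [9] and arguments of Haeupler and Harris [5].

The simplest earlier proof I know is that of Harris, Iliopoulos and Kolmogorov [7]. It extracts witness DAGs from the execution history and assigns a matrix to each. It bounds the probability that a given DAG appears by induction over algorithms with a time limit. It then relates rounds to classes of DAGs and sums their weights.

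We instead exhibit a function $\Phi\ge0$ of the current state, with mean $W$ under $\Omega$, such that a round from $u$ to $u'$ satisfies
$$|V(u)|+\mathbb E\,\Phi(u')\le\Phi(u)/\lambda .$$
This one inequality controls both the number of rounds and their sizes. Nothing is extracted from the history, so no lemmas about the appearance, depth or distinctness of witnesses are needed.

**The greedy set.** Harris [6, Appendix D] adapts to digraphs the analysis of Blelloch, Fineman and Shun [1]. He proves a high-probability bound on residual degrees, counts paths conditionally on that bound, and compares the algorithm with a slowed-down version.

For undirected graphs, Fischer and Noever [4] and Mitrović and Sheu [12] obtain sharper depth bounds by longer arguments. The recent short analysis in [3] concerns the expected number of recursive calls, also for undirected graphs.

We bound directly the probability $g(i,k)$ that $k+1$ given positions carry a path that survives the first $i$ greedy steps. Two disjoint events give
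$$g(i+1,k)+g(i,k+1)\le g(i,k),$$
and hence $g(i,k)\le1/\binom{i+k}{k}$. Degrees never enter the proof.

These two inequalities are the new ingredients. The proof quotes no outside result.

**Borrowed ideas.** The sequential reading of a round in Section 3 and the concavity step in Section 6 come from [6]. Products of commuting transition matrices, and the commutation step in Lemma 2, come from [7]. Stable set sequences are due to Kolipaka and Szegedy [10]. Our insertion rule is the layering rule of Cartier and Foata [2] and Moser and Tardos [13]. Cutting the order into growing blocks follows [1].

## 3. A round is a sequence of resamplings

Fix the starting state $u$ of a round and the order on $V(u)$. For $0\le j\le s$, put
$$I_j=\{B_1,\dots,B_j\},\qquad u_j=r_{B_j}\cdots r_{B_1}u .$$

**Lemma 1.** *For $j<s$, the event $B_{j+1}$ is the first member of $V(u_j)\setminus N(I_j)$. At the end of the round, $V(u_s)\subseteq N(I_s)$.*

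*Proof.* Let $D_j$ be the set of vertices outside $I_j$ that receive no arc from $I_j$. By the greedy rule, $B_{j+1}$ is the first member of $D_j$, and $D_s=\emptyset$. So it suffices to show that $D_j=V(u_j)\setminus N(I_j)$.

This is clear for $j=0$. Assume it for some $j<s$, and let $B=B_{j+1}$, which is true at both $u$ and $u_j$. An event of $N(I_{j+1})$ lies on neither side of the equation for $j+1$. Any other event $C$ is unrelated to $B$, and there are two cases.

- If $u_j\notin C$, then $C\notin D_j\supseteq D_{j+1}$, and $u_{j+1}\notin C$ by (C2).
- If $u_j\in C$, then $C\in D_j$, so $u,u_j\in B\cap C$. By (C4),
$$u_{j+1}=r_Bu_j\in C\iff r_Bu\in C\iff C\in D_{j+1}.\qquad\square$$

Thus $r_{B_1},\dots,r_{B_j}$ determine whether the round continues and which event comes next. That event is true at $u_j$ and is not in $I_j$, so its sample is still fresh. A round is therefore a sequence of at most $|V(u)|$ ordinary resamplings.

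## 4. The drift inequality

The matrices act on functions $f:U\to[0,\infty]$ by $(A_Bf)(u)=\sum_vA_B(u,v)f(v)$. All terms below are nonnegative, so sums may be interchanged freely. We have
$$\mathbb E_\Omega[A_Bf]=p(B)\,\mathbb E_\Omega f,\qquad A_BA_C=A_CA_B\ \text{ for unrelated }B,C.\tag{1}$$
The first identity is (C1). For the second, row $u$ of both products vanishes unless $u\in B\cap C$, by (C2). If $u\in B\cap C$, summing (C3) over $v$ gives $(A_BA_C)(u,u')\le(A_CA_B)(u,u')$, and symmetry gives equality.

For a stable set $J$, write $A_J=\prod_{B\in J}A_B$. For $S\in\mathcal S$, define
$$h_S=A_{S_1}\cdots A_{S_\ell}\mathbf 1,\qquad\text{and let}\qquad \Phi=\sum_{S\in\mathcal S}\lambda^{|S|}h_S .$$
In words, $h_S(u)$ is the probability that, starting at $u$, the events of $S$ can be resampled one after another, each being true when its turn comes.

By (1), $\mathbb E_\Omega h_S=w(S)$, so $\mathbb E_\Omega\Phi=W$. If $S=(\{B\})$, then $h_S$ is the indicator of $B$. In general, $h_S(u)>0$ implies that the events of $S_1$ are true at $u$.

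Say that $B$ *touches* $S$ if $B\in N(S_i)$ for some $i$. In that case take the least such $i$, and form $B*S$ by adding $B$ to $S_{i-1}$, or by prepending the layer $\{B\}$ if $i=1$. If $B$ does not touch $S$, put $B*S=S$.

**Lemma 2.** *The map $S\mapsto B*S$ is an injection of $\mathcal S$ into itself, and $A_Bh_S\le h_{B*S}$.*

*Proof.* Suppose that $B$ touches $S$, with $i$ as above. Then $B\in N(S_i)$, and $B$ is unrelated to every event in $S_1,\dots,S_{i-1}$. Hence $B*S\in\mathcal S$, and commuting $A_B$ past these layers gives $A_Bh_S=h_{B*S}$.

If $B$ does not touch $S$, then $A_B$ commutes past all layers, and $A_B\mathbf 1\le\mathbf 1$ gives $A_Bh_S\le h_S$.

In both cases, $S$ is recovered from $B*S$ by deleting the first occurrence of $B$, if there is one, and dropping its layer if that becomes empty. $\square$

**Proposition 3.** *A round from $u$ to $u'$ satisfies $|V(u)|+\mathbb E\,\Phi(u')\le\Phi(u)/\lambda$.*

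*Proof.* For a set $I$ of events, let $\Psi_I=\sum_S\alpha_I(S)h_S$, where
$$\alpha_I(S)=\begin{cases}\lambda^{|S|}&\text{if some member of $I$ touches $S$,}\\ \lambda^{|S|-1}&\text{if none does and $|S|\ge2$,}\\ 0&\text{otherwise.}\end{cases}$$
Then $\alpha_{I\cup\{B\}}(S)\le\alpha_I(B*S)$. Indeed, if $B$ does not touch $S$, the two sides are equal. If it does, then $|B*S|=|S|+1\ge2$, so the right side is at least $\lambda^{|S|}$. Lemma 2 now gives
$$A_B\Psi_{I\cup\{B\}}\le\sum_S\alpha_I(B*S)\,h_{B*S}\le\Psi_I .$$
By Section 3, this says that no step of the round increases $\Psi_{I_j}(u_j)$ in conditional expectation. There are at most $|V(u)|$ steps, so
$$\mathbb E\,\Psi_{I_s}(u')\le\Psi_\emptyset(u).$$

On the right, $\Psi_\emptyset(u)+|V(u)|=\Phi(u)/\lambda$ by definition. On the left, any $S$ with $h_S(u')>0$ contains an event true at $u'$. That event lies in $N(I_s)$ by Lemma 1, so a member of $I_s$ touches $S$. Hence $\Psi_{I_s}(u')=\Phi(u')$. $\square$

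The proof also covers the empty round at a state with $V(u)=\emptyset$, so we may let the algorithm idle after it stops. Let $X_t$ be the state before round $t$, and let $b_t=|V(X_t)|$. Then
$$\lambda^t\,\mathbb E b_t+\lambda^t\,\mathbb E\Phi(X_{t+1})\le\lambda^{t-1}\,\mathbb E\Phi(X_t).$$
Since $\mathbb E\Phi(X_1)=W$, this telescopes to
$$\sum_{t\ge1}\lambda^t\,\mathbb E b_t\le W.\tag{2}$$

## 5. Greedy sets and Pascal's triangle

Fix a digraph on $b\ge1$ vertices. Let $v_1,\dots,v_b$ be a uniformly random order, and let $I$ be its greedy set. Call $v_j$ *$i$-alive* if $j>i$ and $v_j$ receives no arc from $I\cap\{v_1,\dots,v_i\}$. An *$i$-path* is a directed path of $i$-alive vertices whose positions increase.

The prefix $v_1,\dots,v_i$ determines the set of $i$-alive vertices, and the remaining vertices are in uniformly random order given this prefix. So every set of $k+1$ positions after $i$ has the same probability of carrying an $i$-path. Call this probability $g(i,k)$. It is defined for $i,k\ge0$ with $i+k<b$.

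**Lemma 4.** $g(i,k)\le 1\big/\binom{i+k}{k}$.

*Proof.* For $i+k+1<b$, consider the following two events:

- $v_{i+2},\dots,v_{i+k+2}$ is an $(i+1)$-path;
- $v_{i+1},v_{i+2},\dots,v_{i+k+2}$ is an $i$-path.

Each implies that $v_{i+2},\dots,v_{i+k+2}$ is an $i$-path. They are disjoint: in the second event, $v_{i+1}$ is selected and has an arc to $v_{i+2}$, which is then not $(i+1)$-alive. Thus
$$g(i+1,k)+g(i,k+1)\le g(i,k).$$
By Pascal's rule, $\sum_{i+k=j}\binom jk g(i,k)$ is nonincreasing in $j$ for $0\le j<b$. At $j=0$ it equals $1$, so each of its terms is at most $1$. $\square$

We compute $I$ by the parallel greedy procedure of [1, 6]. First discard the arcs that point backwards in the order, which have no effect on $I$. Then repeat the following *step* until no vertex remains: output all sources of the remaining digraph, and delete them and their out-neighbours.

**Proposition 5.** *This procedure outputs $I$ in $O(K\log(b+1))$ steps, where $K\ge1$ is an integer random variable with $\Pr(K>k)\le b\,2^{-k}$ for all integers $k\ge0$.*

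*Proof.* By induction, the output vertices lie in $I$ and the other deleted vertices do not. Indeed, the earlier in-neighbours of a current source were all deleted without being output. So the source is in $I$, and its later out-neighbours are not.

Cut the positions into consecutive blocks, starting from $i=0$, where the block following position $i$ has length
$$a=\min(\lfloor i/2\rfloor+1,\ b-i).$$
There are $O(\log(b+1))$ blocks. Let $K$ be the maximum, over all blocks $(i,i+a]$, of the number of vertices in a longest $i$-path inside that block.

For $k<a$, Lemma 4 bounds the probability that the block $(i,i+a]$ contains an $i$-path on $k+1$ vertices by
$$\frac{\binom a{k+1}}{\binom{i+k}k}=\frac a{k+1}\prod_{j=1}^k\frac{a-j}{i+j}\le a\,2^{-k}.$$
For $k\ge a$ that probability is zero. Summing over the blocks gives $\Pr(K>k)\le b\,2^{-k}$.

Finally, suppose that all vertices before the block $(i,i+a]$ have been deleted. Then all of $I\cap\{v_1,\dots,v_i\}$ has been output, so every remaining vertex is $i$-alive. A remaining vertex of the block has all its remaining in-neighbours in the block. Each step therefore deletes the first vertex of every longest remaining path in the block. So the block is empty after at most $K$ further steps. $\square$

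## 6. Proof of the theorem

If round $t$ is executed, let $K_t$ be the variable of Proposition 5 for that round, and put
$$Z_t=b_t+(3/2)^{K_t}.$$
Otherwise put $Z_t=0$.

**The cost of a round.** An executed round takes time $O(\log^3(n+Z_t))$ on $\operatorname{poly}(n,b_t)$ processors:

- Listing $V(u)$, drawing the $r_B$ and building the digraph take time $O(\log^3(n+b_t))$ by (D), treating all events and pairs in parallel.
- The random order takes time $O(\log^2(b_t+1))$, by multiplying the transpositions of a Fisher–Yates shuffle along a balanced tree.
- The greedy set takes $O(K_t\log(b_t+1))$ steps, each of time $O(\log(b_t+1))$, and $K_t=O(\log Z_t)$.
- The product $r_{B_s}\cdots r_{B_1}$ takes $O(\log(b_t+1))$ levels of multiplications, each of time $O(\log^2n)$. Applying it to $u$ takes time $O(\log^3n)$.

**The total cost.** The order in a round is independent of its digraph, given the vertex set. So, conditionally on the digraph of an executed round, the expectation of $(3/2)^{K_t}$ is at most
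$$\sum_{k\ge0}(3/2)^{k+1}\,b_t\,2^{-k}=6b_t .$$
By (2), $\mathbb E\sum_t\lambda^tZ_t\le7W$. By Markov's inequality, with probability at least $1-n^{-c}$,
$$\sum_{t\ge1}\lambda^tZ_t\le M:=7n^cW.\tag{3}$$

Assume (3), and put $L=\ln(n+\varepsilon M)=O(\log(n+W\varepsilon))$. Every $b_t$ is at most $M$, so $\operatorname{poly}(n,W)$ processors suffice.

If round $T$ is executed, then $Z_1,\dots,Z_T\ge1$, so $(\lambda^T-1)/\varepsilon\le M$ and $\lambda^T\le e^L$. Since $\ln\lambda\ge\varepsilon/2$, there are at most $\tau=\lceil2L/\varepsilon\rceil$ rounds.

The function $z\mapsto\ln^3(n+z)$ is increasing and concave for $z\ge0$, because $n\ge8>e^2$. As $\tau\ge1/\varepsilon$, Jensen's inequality gives
$$\sum_{t=1}^{\tau}\ln^3(n+Z_t)\le\tau\ln^3(n+M/\tau)\le\tau L^3=O(L^4/\varepsilon).$$
The initial sample and the final check add time $O(\log^4n)$. The algorithm stops only when no bad event is true. $\blacksquare$

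## Appendix. The standard criteria bound $W$

This standard calculation (see [8, 10]) connects $W$ with the usual forms of the local lemma. Throughout, $J,J',Q$ range over stable sets, and $x^J=\prod_{B\in J}\lambda p(B)$.

Suppose that a function $y\ge0$ satisfies
$$y(\emptyset)=1,\qquad y(J)\ge x^J\sum_{J'\subseteq N(J)}y(J').\tag{4}$$
We claim that $W\le\sum_By(\{B\})$.

For $J\neq\emptyset$, let $W_\ell(J)$ be the sum of $\lambda^{|S|}w(S)$ over sequences with at most $\ell$ layers and last layer $J$, now allowing $|J|>1$. Put $W_\ell(\emptyset)=1$. Removing the last layer gives
$$W_{\ell+1}(J)=x^J\sum_{J'\subseteq N(J)}W_\ell(J').$$
Since $W_0\le y$, induction gives $W_\ell\le y$ for all $\ell$. Letting $\ell\to\infty$ proves the claim.

**Shearer's criterion with $\varepsilon$-slack** says that the numbers $q_J=\sum_{Q\supseteq J}(-1)^{|Q\setminus J|}x^Q$ are nonnegative and that $q_\emptyset>0$. By inclusion–exclusion,
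$$x^J\sum_{J'\subseteq N(J)}q_{J'}=x^J\sum_{Q\cap N(J)=\emptyset}(-1)^{|Q|}x^Q=q_J .$$
So $y(J)=q_J/q_\emptyset$ satisfies (4), and $W<\infty$.

**The symmetric criterion** says that $p(B)\le p$ and $|N(\{B\})|\le d$ for all $B$, where $epd\lambda\le1$. Then $y(J)=d^{-|J|}$ satisfies (4), because $\lambda p(1+1/d)^d\le1/d$. So $W\le m:=|\mathcal B|$. The theorem then gives time $O(\varepsilon^{-1}\log^4(mn))$ on $\operatorname{poly}(m,n)$ processors, which is [6, Corollary 4.2].
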